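\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\rG}{\mathrm G}
\newcommand{\rC}{\mathrm C}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\rU}{\mathrm U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf The series of Dougall's ${}_7F_6$ seed\\ in every direction of geometric convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

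\begin{abstract}
Au's Wilf--Zeilberger seed for Dougall's ${}_7F_6$ sum attaches a series to each direction of a lattice of rank six. Two directions give the series of Cullen and Zhao for $1/\pi^4$. Shalev summed these two with four free parameters and observed a five-parameter formula numerically. We prove that formula, and we sum the five-parameter series in every direction of geometric convergence. These directions form exactly $243$ cones, indexed by the $27$ lines of a cubic surface and the $216$ pairs of skew lines. The sum depends only on the cone, even with a sixth free parameter, and the sums of adjacent cones differ by a product of fourteen cosecants. As applications we prove the Cohen--Guillera expansions of the shifted series for $1/\pi^3$ and $1/\pi^4$, and two harmonic-number series involving $\zeta(5)$.
\end{abstract}
\noindent\textbf{Keywords:} Ramanujan-type series, WZ forms, Dougall's summation, root system $E_6$, harmonic numbers

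\section{Introduction and preliminaries}

Beyond $1/\pi^2$, the survey of Cohen and Guillera \cite{CG} lists only three convergent rational series of Ramanujan's type, due to Gourevich, Cullen and Zhao. Together with Zhao's upside-down series they read
\begin{equation}\label{eq:four}
\begin{aligned}
\sum_{n\ge0}w_\rG(n)P_\rG(n)&=\frac{32}{\pi^3},&\qquad \sum_{n\ge0}w_\rC(n)P_\rC(n)&=\frac{2048}{\pi^4},\\
\sum_{n\ge0}(-1)^nw_\rZ(n)P_\rZ(n)&=\frac{768}{\pi^4},& \sum_{n\ge1}w_\rU(n)P_\rU(n)&=8\pi^4.
\end{aligned}
\end{equation}
Here, with $(c)_n=\G(c+n)/\G(c)$ for complex $n$,
\begin{align*}
w_\rG&=\frac{(\frac12)_n^7}{(1)_n^7\,64^n},& P_\rG&=168n^3+76n^2+14n+1,\\
w_\rC&=\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{(1)_n^9\,4096^n},& P_\rC&=43680n^4+20632n^3+4340n^2+466n+21,\\
w_\rZ&=\frac{(\frac12)_n^5(\frac13)_n(\frac23)_n(\frac14)_n(\frac34)_n}{(1)_n^9}\Bigl(\frac{27}{256}\Bigr)^n,& P_\rZ&=4528n^4+3180n^3+972n^2+147n+9,\\
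w_\rU&=\frac{(1)_n^7}{n^7(\frac12)_n^5(\frac13)_n(\frac23)_n}\Bigl(\frac4{27}\Bigr)^n,& P_\rU&=92n^3-84n^2+27n-3.
\end{align*}

Au \cite{Au} proved these formulas with Wilf--Zeilberger (WZ) seeds. His seed for Dougall's ${}_7F_6$ sum is a hypergeometric term $f(p;m)$ in $p=(a,b,c,d,e)$ and $m$. For each $v=(v';M)\in\mathbb Z^5\times\mathbb Z$, the term $F(n,k)=f(p+nv';k+nM)$ has a mate $G$, a rational multiple of $F$ with $F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k)$. We study the series
\[
\Sigma_v(p)=\frac1{f(p;0)}\sum_{n\ge0}G(n,0).
\]
The series of Cullen and Zhao belong to $v_\rC=(-1,-1,-1,-1,-1;2)$ and $v_\rZ=(1,0,0,0,0;1)$.

Such series have so far been summed one direction at a time. Guillera \cite{Gui} found one-parameter extensions of several of Au's formulas by a periodicity argument. Shalev \cite[Theorem~3.1]{Sh} treated $v_\rC$ and $v_\rZ$ on the hyperplane $H=\{1+2a=b+c+d+e\}$. From a different seed he obtained a three-parameter extension of the upside-down series \cite[Theorem~3.2]{Sh}, and he deduced ten conjectures of Sun. He also observed numerically \cite[\S2]{Sh} that, for all $p$,
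\begin{equation}\label{eq:obs}
\Sigma_{v_\rC}(p)=\Sigma_{v_\rZ}(p)=D(p):=\frac{\prod_y\G(1+a-y)\prod_{y,y',y''}\G(1+a-y-y'-y'')}{\G(1+a)\,\G(1+a-b-c-d-e)\prod_{y,y'}\G(1+a-y-y')},
\end{equation}
where the products run over the elements, triples and pairs of $\{b,c,d,e\}$. A sequel \cite{Sh2} gives a four-parameter extension of Zhao's series for $\zeta(5)$. Other parametric series were derived from Dougall's theorem by Chu \cite{Chu}, using inverse relations.

\subsection*{Main results}

We remove both the restriction to $H$ and the restriction to particular directions.

Theorem~\ref{thm:closed} evaluates $\Sigma_v(p)$, as a meromorphic function of all five parameters, in every direction of geometric convergence. The sum is zero, a Gamma quotient, or a difference of two Gamma quotients, and a simple rule decides which. Identity \eqref{eq:obs} is a special case.

This follows from Theorem~\ref{thm:main}, in which $m$ is a sixth free parameter. The infinitely many directions then give exactly $243$ different functions, any two of which differ by an explicit trigonometric function. None of them has a hypergeometric closed form (Proposition~\ref{prop:sharp}), so Theorem~\ref{thm:closed} cannot be extended to free $m$. Directions in which the ratio of consecutive terms tends to $\pm1$ are not treated here.

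The four series \eqref{eq:four} turn out to be values of a single one of the $243$ functions. This gives the Taylor expansions of the shifted series that are stated without proof in \cite{CG} (Theorem~\ref{thm:CG}). For example,
\[
\frac1{2048}\sum_{n\ge0}(w_\rC P_\rC)(n+x)=\frac1{\pi^4}-\frac{2x^2}{\pi^2}+\frac{11x^4}3-\frac{454\pi^2x^6}{45}+\frac{26966\pi^4x^8}{315}-95232\,\zeta(5)x^9+O(x^{10}).
\]

\subsection*{Method}

We regard the seed as a closed discrete $1$-form, in the sense of Zeilberger \cite{Zei}, and write it so that it is invariant under the Weyl group of $E_6$. This group is known to act on very-well-poised series \cite{LV,BRS}, and direction-dependent limits of path-invariant systems are studied in \cite{CMF}. The rate of convergence is governed by a function $h$ of the direction, whose restriction to a line appears in Au's vanishing criterion \cite[\S3]{Au}. We find the components of $\{h<0\}$ by locating the local minima of $h$ on an $\ell^1$-sphere. The jump of the sum between two adjacent components is then a Gaussian integral. No computer-generated certificate is needed.

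Section~\ref{sec:form} sets up the form and Section~\ref{sec:main} states the main theorems. Sections~\ref{sec:ext} and~\ref{sec:taylor} contain the applications. The main theorems are proved in Section~\ref{sec:proofs}, independently of the applications.

\section{Dougall's seed and the 27 lines}\label{sec:form}

Let $L$ be the set of the $27$ lines $A_i$, $B_i$, $C_{ij}=C_{ji}$ $(1\le i,j\le6,\ i\ne j)$. Its $45$ \emph{triples} are the sets $\{A_i,B_j,C_{ij}\}$ and the sets of three $C$'s with disjoint indices. Two distinct lines \emph{meet} if they lie in a triple, and are \emph{skew} otherwise. The permutations of $L$ that preserve the triples form the group $W=W(E_6)$. It is transitive on ordered pairs of meeting lines, on ordered sets of two or of three skew lines, and on configurations of two skew lines and one of the five lines that meet both. For these classical facts, and for the quintic $J$ below, see \cite{Hunt}.

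Let $\cA\subset\mathbb C^L$ consist of the points whose coordinates have sum $2$ on every triple. These are the points $z=(t;s)$ with
\begin{equation}\label{eq:ts}
z_{A_i}=t_i+s,\qquad z_{B_i}=1+t_i-s,\qquad z_{C_{ij}}=1-t_i-t_j,\qquad t_1+\dots+t_6=1.
\end{equation}
Let $\cV\subset\mathbb R^L$ consist of the vectors with sum $0$ on every triple. We write them as $v=(t;s)$, using \eqref{eq:ts} with each constant $1$ replaced by $0$. With $\ip uv=\frac16\sum u_\lambda v_\lambda$, the lattice $Q=\cV\cap\mathbb Z^L$ is the root lattice $E_6$. A root has six coordinates $1$, six coordinates $-1$, and the others $0$. We shall use the roots
\[
\gamma=(0;1),\qquad \alpha_{ij}=(\ee_i-\ee_j;0),\qquad \alpha_0=\tfrac12(-1,-1,-1,1,1,1;1).
\]
For $z\in\cA$ and a root $\alpha$, put
\begin{equation}\label{eq:omega}
K(z)=\prod_{\lambda\in L}\G(z_\lambda),\qquad
\omega(z,z+\alpha)=\bigl(1+\ip\alpha z\bigr)\prod_{\lambda\in L}\G\bigl(z_\lambda+\min(0,\alpha_\lambda)\bigr).
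\end{equation}

\begin{lemma}\label{lem:closed}
The sum of $\omega$ along any closed path of root steps is zero.
\end{lemma}
\begin{proof}
Reversing an edge changes the sign of $\omega$. Up to $W$, a triangle has the vertices $(t+\ee_i;s)$, $i=1,2,3$, where now $\sum t_i=0$. For $\{i,j,k\}=\{1,2,3\}$, the edge from vertex $i$ to vertex $j$ has the value $(t_j-t_i)B(t_k)$ times a factor common to all three edges, where $B(u)=(u+t_4)(u+t_5)(u+t_6)$. Since $B(u)-(u-t_1)(u-t_2)(u-t_3)$ has degree at most one, the sum around the triangle is zero.

By induction on the height of a root, triangles allow us to replace every step by steps $\pm\alpha$ with $\alpha$ simple. It remains to treat the parallelogram spanned by two simple roots $\alpha,\alpha'$. If $\ip\alpha{\alpha'}=-1$, it consists of two triangles. Otherwise the sum of the simple roots on the Dynkin path from $\alpha$ to $\alpha'$ differs by a root from each of $0,\alpha,\alpha',\alpha+\alpha'$, and the parallelogram bounds four triangles.
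\end{proof}

Thus $\omega(z,z+w)$ is defined for every $w\in Q$ by summing along any path. It is $W$-invariant, and it equals $K(z)$ times a rational function of $z$.

To recover the seed, put $(y_1,\dots,y_6)=(1+2a-b-c-d-e,\,b,c,d,e,\,a)$, $t_i=y_i-\frac a2$ and $s=m+\frac a2$. Then
\begin{equation}\label{eq:y}
z_{A_i}=y_i+m,\qquad z_{B_i}=1+y_i-a-m,\qquad z_{C_{ij}}=1+a-y_i-y_j,
\end{equation}
and the directions $\mathbb Z^5\times\mathbb Z$ are identified with $Q$. By the reflection formula, the seed \textsf{Dougall7F6} of \cite[\S3.3]{Au} is
\[
f(p;m)=\chi\cdot\omega(z,z+\gamma),\qquad \chi=(-1)^{a+e}\prod_\lambda\frac{\sin\pi z_\lambda}\pi,
\]
where $\lambda$ runs over the six $B_i$ and the nine $C_{ij}$ with $\max(i,j)\ge5$. The factor $\chi$ is $Q$-periodic. By Lemma~\ref{lem:closed}, the mate is $G(n,k)=\chi\cdot\omega(z+nv+k\gamma,\,z+(n+1)v+k\gamma)$. Hence
\begin{equation}\label{eq:U}
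\Sigma_v(p)=\lim_{m\to0}\frac{U_v(z)}{\omega(z,z+\gamma)},\qquad\text{where}\quad U_v(z)=\sum_{n\ge0}\omega\bigl(z+nv,\,z+(n+1)v\bigr).
\end{equation}
For generic $z$, the ratio of consecutive terms tends to $\rho(v)=\prod v_\lambda^{v_\lambda}$, with $0^0=1$. So the directions of geometric convergence are the lattice points of the open cone
\[
\Omega=\{v\in\cV:h(v)<0\},\qquad h(v)=\sum_{\lambda\in L}v_\lambda\log|v_\lambda|.
\]
The function $h$ is continuous. It is homogeneous of degree one, because $\sum v_\lambda=0$.

\begin{lemma}\label{lem:conv}
Let $v\in\Omega\cap Q$.
\begin{enumerate}
\item[(i)] After multiplication by $\prod_\lambda\sin\pi z_\lambda$, the series $U_v$ converges locally uniformly to an entire function. Moreover $U_v(z)-U_v(z+w)=\omega(z,z+w)$ for $w\in Q$.
\item[(ii)] $U_v$ depends only on the connected component of $\Omega$ that contains $v$.
\item[(iii)] If $v_\kappa\ge0$, then $U_v$ has no pole along $z_\kappa=1,2,3,\dots$.
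\end{enumerate}
\end{lemma}
\begin{proof}
For bounded $\zeta$ and $k\in\mathbb Z$, Stirling's formula and reflection give $|\sin\pi\zeta\;\G(\zeta+k)|\le C(2+|k|)^C|k|^ke^{-k}$. So for bounded $z$, every $w\in Q$ and every root $\alpha$,
\begin{equation}\label{eq:bound}
\Bigl|\omega(z+w,z+w+\alpha)\prod_\lambda\sin\pi z_\lambda\Bigr|\le C(2+|w|)^Ce^{h(w)}.
\end{equation}
This proves (i).

Two lattice vectors in one component are joined there by a polygonal path with rational vertices. As $U_{kv}=U_v$ for integers $k\ge1$, it suffices for (ii) to treat a segment $[v,\tilde v]\subset\Omega$ with ends in $Q$. Join $nv$ to $n\tilde v$ by $O(n)$ root steps at bounded distance from $n[v,\tilde v]$. Then \eqref{eq:bound} gives $\omega(z+nv,z+n\tilde v)\to0$.

The sublattice $\{w\in Q:w_\kappa=0\}$ is of type $D_5$ and is generated by roots. So if $v_\kappa\ge0$, there is a path from $0$ to $v$ along which the coordinate $\kappa$ never decreases. Now (iii) follows from \eqref{eq:omega}.
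\end{proof}

We may keep only some of the sine factors in (i). By the maximum principle, the convergence is then still locally uniform wherever the terms are holomorphic.

Finally, put
\[
J(v)=\frac1{60}\sum_{\lambda\in L}v_\lambda^5,\qquad \Pi_\alpha(v)=\prod_{\alpha_\lambda=1}v_\lambda .
\]
Newton's identities give $J(t;s)=e_5(t)+e_3(t)s^2$, where the $e_k$ are the elementary symmetric functions. Hence
\begin{equation}\label{eq:J}
\Pi_\alpha(v)-\Pi_{-\alpha}(v)=\ip\alpha v\,J(v)
\end{equation}
holds for $\alpha=\gamma$, and by symmetry for every root.

\section{The sum in every direction}\label{sec:main}

A \emph{type} is either a line $\lambda$ or an unordered pair $\mu\nu$ of skew lines. There are $27+216=243$ types. We say that $v\in\Omega$ has
\begin{itemize}
\item type $\lambda$ if $J(v)>0$ and $v_\lambda$ is larger than all other coordinates;
\item type $\mu\nu$ if $J(v)<0$ and $v_\mu,v_\nu$ are smaller than all other coordinates.
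\end{itemize}
Let $N(\lambda)$ be the set of the ten lines that meet $\lambda$. Let $N(\mu\nu)$ consist of $\mu$, $\nu$ and the ten lines skew to both. If $\lambda$ meets both $\mu$ and $\nu$, we call the types $\lambda$ and $\mu\nu$ \emph{adjacent}. In that case $N(\lambda)\cup N(\mu\nu)$ has fourteen elements.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Every $v\in\Omega$ has a type, and the vectors of each type form one connected component of $\Omega$. Thus $U_v$ depends only on the type $\tau$ of $v$, and we denote it by $U_\tau$.
\item[(ii)] $U_\tau$ has a pole along $z_\kappa=1$ if and only if $\kappa\in N(\tau)$. The $243$ functions $U_\tau$ are distinct.
\item[(iii)] If $\lambda$ and $\mu\nu$ are adjacent, then
\begin{equation}\label{eq:jump}
U_{\mu\nu}(z)-U_\lambda(z)=\prod_{\kappa\in N(\lambda)\cup N(\mu\nu)}\frac\pi{\sin\pi z_\kappa}.
\end{equation}
\end{enumerate}
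\end{theorem}

The adjacency graph is connected, so \eqref{eq:jump} determines the difference of any two sums.

Now let $m=0$ in \eqref{eq:y}, that is, $z_{B_6}=1$. Let $L'=\{A_6\}\cup\{B_i,C_{ij}:i,j\le5\}$ be the set of lines skew to $B_6$, and put
\[
\Delta=\frac{\pi^8}{\G(1+a)\prod_{i\le5}\G(y_i-a)\prod_{i<j\le5}\G(1+a-y_i-y_j)},\qquad
D_\tau=\frac\Delta{\prod_{\kappa\in N(\tau)\cap L'}\sin\pi z_\kappa}.
\]

\begin{theorem}\label{thm:closed}
Let $v\in\Omega\cap Q$ have type $\tau$. The following hold as identities of meromorphic functions of $p\in\mathbb C^5$.
\begin{enumerate}
\item[(i)] If $B_6\notin N(\tau)$, then $\Sigma_v=0$.
\item[(ii)] If $\tau$ is a line that meets $B_6$, then $\Sigma_v=D_\tau$.
\item[(iii)] If $\tau=\mu\nu$ with $\mu,\nu\in L'$, then $\Sigma_v=-D_\tau$.
\item[(iv)] If $\tau=\mu B_6$ and $\lambda$ is any line adjacent to $\tau$, then
\[
\Sigma_v=D_\lambda-\Delta\,\frac{\prod_{i\le5}\sin\pi y_i}{\prod_{\kappa\in(N(\lambda)\cup N(\tau))\setminus\{B_6\}}\sin\pi z_\kappa}.
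\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:obs}
$\Sigma_v=D$ for every direction $v$ of type $A_1$. In particular, \eqref{eq:obs} is true.
\end{corollary}
\begin{proof}
We have $N(A_1)\cap L'=\{B_j,C_{1j}:2\le j\le5\}$, and reflection gives $D_{A_1}=D$. With exponents denoting multiplicities, $v_\rC$ has the coordinates $4,1^{16},(-2)^{10}$, and $v_\rZ$ has the coordinates $3,2,1^{10},0^5,(-1)^5,(-2)^5$. In both cases the largest is at $A_1$. The values of $(\rho,J)$ are $(2^{-12},12)$ and $(-\frac{27}{256},2)$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For generic $z$, the sequence $k\mapsto U_\tau(z+k\gamma)$ is not a finite sum of hypergeometric terms.
\end{proposition}
\begin{proof}
Otherwise, by Lemma~\ref{lem:conv}(i) and \cite[Chapter~5]{PWZ}, Gosper's equation for $\omega(z,z+\gamma)$,
\[
X(s+1)\prod_i(t_i+s)-X(s)\prod_i(t_i-s)=s,
\]
would have a polynomial solution. But $\sum t_i=1$, so for monic $X$ of degree $k$ the left side has the leading term $(k+2)s^{k+5}$.
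\end{proof}

\section{Extensions of the series of Cullen and Zhao}\label{sec:ext}

We now make $U_{A_1}$ explicit. Introduce coordinates $(r;\varphi)\in\mathbb C\times\mathbb C^5$ on $\cA$ by
\[
z_{A_1}=2r,\qquad z_{B_{i+1}}=1-r-\varphi_i,\qquad z_{C_{1,i+1}}=1-r+\varphi_i\qquad(1\le i\le5).
\]
The other sixteen coordinates are $z_\varepsilon=\frac12(1+r-\sum\varepsilon_i\varphi_i)$, where $\varepsilon\in\{\pm1\}^5$ and $\prod\varepsilon_i=1$. Put
\[
R(r;\varphi)=-\pi^{-14}\,U_{A_1}(z)\prod_{\kappa\in N(A_1)}\sin\pi z_\kappa,\qquad Y(r;\varphi)=\prod_\varepsilon\G(z_\varepsilon).
\]
Both functions are invariant under the stabiliser of $A_1$, which acts on $\varphi$ by permutations and even sign changes. By Lemma~\ref{lem:conv} for $v_\rC$, the poles of $R$ are simple and lie where $2r$ or some $z_\varepsilon$ is an integer $\le0$. Also $R(z+nv)\to0$ for every direction $v$ of type $A_1$.

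Following \cite{Sh}, let $E$ and $V$ be the products of the four numbers $\cos\frac\pi2(\varphi_1\pm\varphi_2\pm\varphi_3\pm\varphi_4)$ with an even and an odd number of minus signs, respectively. Put $q=\frac12(1+r+\varphi_5)$, $X=\frac12(\varphi_1+\dots+\varphi_4)$ and
\begin{align*}
\Lambda&=rq(r+q)\Bigl(r^2+rq+q^2-\tfrac12\sum_{i\le4}\varphi_i^2\Bigr)-q\prod_{i\le4}\varphi_i-r\prod_{i\le4}(X-\varphi_i),\\
T(r;\varphi)&=\frac{2\Lambda}{\pi^4}\,\frac{\G(2r)\,Y(r;\varphi)}{\G(r+2+\varphi_5)\,\G(r-\varphi_5)\prod_{i\le4}\G(r+1+\varphi_i)\G(r+1-\varphi_i)}.
\end{align*}

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(i)] $R=1/E$ on $r=\varphi_5$, and $R=1/V$ on $r=-\varphi_5$.
\item[(ii)] $\lim_{r\to0}2rR=\pi^{-9}\,Y(0;\varphi)\prod_{i\le5}\sin\pi\varphi_i$.
\item[(iii)] $R(r;\varphi)-R(r+1;\varphi+\ee_5)=T(r;\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hyperplane $r=\varphi_5$ is $z_{C_{16}}=1$, along which $U_{B_5B_6}$ has no pole. By \eqref{eq:jump}, $1/R$ equals there the product of $\sin\pi z_\kappa$ over $B_1,C_{23},C_{24},C_{34}$, which is $E$. Changing the signs of $\varphi_4$ and $\varphi_5$ completes (i).

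Since $U_{A_1}(z+\gamma)$ has no pole along $r=0$, we may replace $U_{A_1}(z)$ by $\omega(z,z+\gamma)$ in (ii). At $r=0$ we have $\omega(z,z+\gamma)/K(z)=1/\prod\varphi_i$, and reflection gives (ii).

Part (iii) is the sum of \eqref{eq:omega} over two steps; see Appendix~\ref{app}.
\end{proof}

Applying (iii) twice, with a sign change in between, gives the five-parameter Cullen identity in explicit form:
\[
\sum_{n\ge0}\Bigl[T(\varphi_5+2n;\varphi)+T(\varphi_5+2n+1;\varphi_1,\varphi_2,\varphi_3,-\varphi_4,-\varphi_5-1)\Bigr]=\frac1E .
\]

Shalev's locus $m=0$, $p\in H$ is $r=\varphi_5=0$, where the two hyperplanes of (i) cross. The value of $R$ there depends on the direction of approach.

\begin{corollary}
Let $v$ have type $A_1$, and put $M=-v_{B_6}$ and $M'=-v_{C_{16}}$. At a generic point $z$ with $r=\varphi_5=0$,
\[
\lim_{x\to0}R(z+xv)=\frac{MV+M'E}{(M+M')\,VE}.
\]
\end{corollary}
\begin{proof}
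Near $z$, the function $2rR-(r+\varphi_5)/E-(r-\varphi_5)/V$ is holomorphic, and by Lemma~\ref{lem:R}(i) it is divisible by $r^2-\varphi_5^2$. At $z+xv$ we have $r+\varphi_5=Mx$ and $r-\varphi_5=M'x$.
\end{proof}

For $v_\rC$ and $v_\rZ$ we have $(M,M')=(2,2)$ and $(1,2)$. This accounts for the combinations $V+E$ and $V+2E$ in \cite[Theorem~3.1]{Sh}.

The upside-down series comes from the same function. For $\ell_1+\dots+\ell_4=0$ and $\xi,\eta\in\mathbb C$, let $z(n)$ be the point
\[
r=n-\tfrac12+\xi,\qquad \varphi=\bigl(\ell_1+\ell_2,\ \ell_1+\ell_3,\ \ell_1+\ell_4,\ \tfrac{n-\xi}2+\eta,\ \tfrac{n-1-\xi}2+\eta\bigr).
\]
By the duplication formula, the value of $T$ at $z(n)$ is
\[
T_n=\frac{16\Lambda}{\pi^3}\,\frac{\G(2n-1+2\xi)\prod_i\G(\frac12+\xi-\eta-\ell_i)\,\G(n+\eta-\ell_i)\,\G(n+\xi+2\ell_i)}{\G(3n+1+\xi+2\eta)\,\G(n+3\xi-2\eta)\prod_{i<j}\G(n+\frac12+\xi+\ell_i+\ell_j)}.
\]

\begin{corollary}\label{cor:up}
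We have the two four-parameter identities
\[
\sum_{n\ge1}T_n=\prod_{i=1}^4\sec\pi\bigl(\ell_i+\tfrac\xi2\bigr)\quad\text{if }2\eta=3\xi,\qquad
\sum_{n\ge0}T_n=\prod_{i=1}^4\csc\pi\bigl(\ell_i+\tfrac\xi2\bigr)\quad\text{if }2\eta=-\xi.
\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:R}(iii) and the exchange of $\varphi_4$ and $\varphi_5$ give $T_n=R(z(n))-R(z(n+1))$. The vector $z(n+2)-z(n)$ has the coordinates $4,2^4,1^8,0^4,(-1)^2,(-2)^6,(-3)^2$. So it has $\rho=(\frac4{27})^2$, $J=8$ and type $A_1$, and the two sums are $R(z(1))$ and $R(z(0))$.

If $2\eta=3\xi$, then $z(1)$ has $r=\varphi_4$ and $\varphi_5=\xi$, and Lemma~\ref{lem:R}(i) applies after the same exchange.

If $2\eta=-\xi$, then $z=z(0)$ lies on $z_{B_6}=2$, along which $\omega(z,z+\gamma)$ has no pole. The step $\gamma$ changes the sign of the sine product in $R$, so $R(z)=-R(z+\gamma)$. The point $z+\gamma$ is obtained by adding $\frac12$ to $r$ and to each $\varphi_i$, and it lies on $r=-\varphi_5$. Hence $R(z)=-1/\prod_{i\le4}\sin\pi(X-\varphi_i)$, which is the stated value.
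\end{proof}

At $\xi=\eta=0$ we have $\Lambda=n(2n-1)\mathcal P_\rU(n;\ell)/64$, with the polynomial $\mathcal P_\rU$ of \cite{Sh}, and the first identity becomes \cite[Theorem~3.2]{Sh}. If also $\ell=0$, then $T_n=w_\rU P_\rU/(8\pi^4)$.

\section{The Cohen--Guillera expansions and two series with \texorpdfstring{$\zeta(5)$}{zeta(5)}}\label{sec:taylor}

Let $S_\rG(x)$, $S_\rC(x)$ and $S_\rZ(x)$ be the first three sums of \eqref{eq:four} with $w(n)P(n)$ replaced by $w(n+x)P(n+x)$. Put $\beta(4)=\sum_{k\ge0}(-1)^k(2k+1)^{-4}$.

\begin{theorem}\label{thm:CG}
With $y=\pi^2x^2$,
\begin{align*}
\tfrac{\pi^3}{32}S_\rG(x)&=1-y+\tfrac43y^2-\tfrac{257}{45}y^3+1536\,\pi^3\beta(4)x^7+O(x^8),\\
\tfrac{\pi^4}{2048}S_\rC(x)&=1-2y+\tfrac{11}3y^2-\tfrac{454}{45}y^3+\tfrac{26966}{315}y^4-95232\,\pi^4\zeta(5)x^9+O(x^{10}),\\
\tfrac{\pi^4}{768}S_\rZ(x)&=1-\tfrac12y+\tfrac38y^2-\tfrac{49}{80}y^3+\tfrac{471187}{120960}y^4-3968\,\pi^4\zeta(5)x^9+O(x^{10}).
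\end{align*}
\end{theorem}

These are the expansions numbered 11, 13 and 12 in \cite{CG}. We know of no earlier proof of the full expansions. Two coefficients in the arXiv version of \cite{CG} need correction: $32^2\cdot48$ should be $32\cdot48$ in number 11, and $147/8$ should be $147/40$ in number 12. The same three summands occur in Sun's conjectures on sums of derivatives \cite{Sun2}.

\begin{proof}
By Appendix~\ref{app},
\begin{equation}\label{eq:lines}
\begin{gathered}
\tfrac{\pi^3}8S_\rG(x)=R(x;0,0,0,0,-\tfrac12),\qquad \tfrac{\pi^4}{2048}S_\rC(x)=R(2x;0),\\
\tfrac{\pi^4}{768}S_\rZ(x)=R(\tfrac{3x}2;\tfrac x2,\tfrac x2,\tfrac x2,\tfrac x2,-\tfrac x2).
\end{gathered}
\end{equation}
The coordinates $z_\kappa$ of these three points are as follows, where $2\le i,j\le5$.
\begin{center}\small\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c*{10}{c}}\toprule
&$A_1$&$A_i$&$A_6$&$B_1$&$B_i$&$B_6$&$C_{1i}$&$C_{16}$&$C_{ij}$&$C_{i6}$\\\midrule
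G&$2x$&$\frac14+\frac x2$&$\frac34+\frac x2$&$\frac34+\frac x2$&$1-x$&$\frac32-x$&$1-x$&$\frac12-x$&$\frac34+\frac x2$&$\frac14+\frac x2$\\
C&$4x$&$\frac12+x$&$\frac12+x$&$\frac12+x$&$1-2x$&$1-2x$&$1-2x$&$1-2x$&$\frac12+x$&$\frac12+x$\\
Z&$3x$&$\frac12+x$&$\frac12+2x$&$\frac12$&$1-2x$&$1-x$&$1-x$&$1-2x$&$\frac12+x$&$\frac12$\\\bottomrule
\end{tabular}
\end{center}

\emph{Even part.} Apply \eqref{eq:jump} along the chain of adjacent types
\[
A_1,\quad B_5B_6,\quad A_2,\quad C_{25}C_{26},\quad B_2,\quad A_1A_3.
\]
If $N_1,\dots,N_5$ are the five successive sets of fourteen lines, then
\[
R=\Theta-\pi^{-14}U_{A_1A_3}\prod_{\kappa\in N(A_1)}\sin\pi z_\kappa,\qquad
\Theta=\sum_{k=1}^5(-1)^{k-1}\frac{\prod_{\kappa\in N(A_1)}\sin\pi z_\kappa}{\prod_{\kappa\in N_k}\sin\pi z_\kappa}.
\]
At $x=0$ the only integer coordinates are $z_{A_1}=0$ and some $z_\kappa=1$ with $\kappa\in N(A_1)$. Since $N(A_1)$ and $N(A_1A_3)$ are disjoint, $z_{A_1}U_{A_1A_3}$ is holomorphic there. So $R-\Theta$ is $O(x^7)$ in case G and $O(x^9)$ in cases C and Z. With $\sn=\sin\pi x$ and $\cs=\cos\pi x$, the table gives
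\begin{gather*}
\Theta_\rG=\frac4{\cs^4}\Bigl(1-3\sn^2+4\sn^4-\frac{8\sn^6}{1+\sn}\Bigr),\qquad
\Theta_\rC=\frac1{\cs^4}\Bigl(1-4\sn^2+\frac{8\sn^4(1-4\sn^2+16\sn^4)}{1-2\sn^2}\Bigr),\\
\Theta_\rZ=\frac1{\cs^3}\Bigl(1-2\sn^2+\frac{4\sn^4(1-4\sn^2+8\sn^4)}{(1-2\sn^2)(3-4\sn^2)}\Bigr).
\end{gather*}
Expanding these functions gives the stated even terms.

\emph{Odd part.} The function $2rR$ is holomorphic near the segment $r=\varphi_1=\dots=\varphi_4=0$, $-\frac12\le\varphi_5\le\frac12$. By Lemma~\ref{lem:R}(i) and symmetry, $R$ is even on each of the ten hyperplanes $r=\pm\varphi_i$. Hence
\begin{equation}\label{eq:odd}
\frac{R(r;\varphi)-R(-r;-\varphi)}2=\frac{g(r;\varphi)}{4r}\prod_{i\le5}(r^2-\varphi_i^2),
\end{equation}
with $g$ holomorphic near the segment. Lemma~\ref{lem:R}(ii) gives
\[
g(0;\varphi)=-\pi^{-9}\bigl(Y(0;\varphi)-Y(0;-\varphi)\bigr)\prod_{i\le5}\frac{\sin\pi\varphi_i}{\varphi_i^2}.
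\]
The function $\log Y(0;\varphi)-\log Y(0;-\varphi)$ is odd in each $\varphi_i$. Its coefficient of $\varphi_1\varphi_2\varphi_3\varphi_4$ is $\psi'''(\frac{1-\varphi_5}2)-\psi'''(\frac{1+\varphi_5}2)$, where $\psi=\G'/\G$. So on the segment
\[
g=-\frac{\pi^3\sin\pi\varphi_5}{\varphi_5^2\cos^8(\pi\varphi_5/2)}\Bigl[\psi'''\Bigl(\frac{1-\varphi_5}2\Bigr)-\psi'''\Bigl(\frac{1+\varphi_5}2\Bigr)\Bigr].
\]
This equals $-744\,\pi^4\zeta(5)$ at $\varphi_5=0$, and $-98304\,\pi^3\beta(4)$ at $\varphi_5=-\frac12$. Inserting the three points \eqref{eq:lines} into \eqref{eq:odd} gives the odd terms. In case G we use that $R$ is even in $\varphi_5$ when $\varphi_4=0$.
\end{proof}

Shalev points out \cite[\S5]{Sh} that his extension of the upside-down series cannot produce $\zeta(5)$, which occurs in two identities of Sun's Conjecture~5.45 in \cite{Sun1}. The parameters $\xi$ and $\eta$ give two identities of this kind. We have not compared their form with Sun's statements.

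\begin{theorem}\label{thm:z5}
With $H_n=\sum_{k=1}^n1/k$,
\begin{align*}
\sum_{n\ge1}w_\rU(n)\Bigl[P_\rU(n)(5H_{2n-1}-2H_{n-1})-(94n^2-57n+9)\Bigr]&=2976\,\zeta(5),\\
\sum_{n\ge1}w_\rU(n)\Bigl[P_\rU(n)(H_{3n-1}-3H_{n-1})-\tfrac13(88n^2-54n+9)\Bigr]&=32\pi^4\log2-1488\,\zeta(5).
\end{align*}
\end{theorem}
\begin{proof}
Take $\ell=0$. Then $\Phi=\sum_{n\ge1}T_n$ is holomorphic near $\xi=\eta=0$. By Corollary~\ref{cor:up}, $\Phi=1+O(\xi^2)$ on the line $2\eta=3\xi$. On the line $2\eta=-\xi$ we have $\Phi=\csc^4(\pi\xi/2)-T_0$, where
\[
T_0=\frac{16}{\pi^3\xi^4}\,\frac{\G(\frac12+\frac{3\xi}2)^4\,\G(1+2\xi)\,\G(1+\xi)^4\,\G(1-\frac\xi2)^4}{\G(\frac12+\xi)^6\,\G(1+4\xi)}.
\]
By the Taylor series of $\log\G$ at $1$ and $\frac12$, the odd part of $\log(\xi^4T_0)$ is $\frac{93}2\zeta(5)\xi^5+O(\xi^7)$. So $\Phi=1-744\pi^{-4}\zeta(5)\xi+O(\xi^2)$ on this line. The two lines determine the linear part of $\Phi$:
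\[
8\pi^4\Phi=8\pi^4-1488\,\zeta(5)(3\xi-2\eta)+\cdots.
\]
At the origin,
\begin{align*}
8\pi^4\,\partial_\eta T_n&=w_\rU\bigl[P_\rU\cdot(8\log2+6H_{n-1}-2H_{3n-1})+\tfrac23(88n^2-54n+9)\bigr],\\
8\pi^4(\partial_\xi+\partial_\eta)T_n&=w_\rU\bigl[P_\rU\cdot(12\log2+13H_{n-1}-10H_{2n-1}-3H_{3n-1})+P_\rU'\bigr].
\end{align*}
The sums over $n\ge1$ are $2976\,\zeta(5)$ and $-1488\,\zeta(5)$. The first sum gives the second identity. Taking $\frac34$ of the first sum minus $\frac12$ of the second gives the first identity.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first show that $\Omega$ has at most $243$ components. We then compute the jump \eqref{eq:jump}. The jump yields all residues, and the residues show that the components are distinct.

\subsection*{The components of $\Omega$}

Where no coordinate of $v$ vanishes, the derivative of $h$ along a root $\alpha$ is, by \eqref{eq:J},
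\begin{equation}\label{eq:dh}
\partial_\alpha h=\log\Bigl|\frac{\Pi_\alpha}{\Pi_{-\alpha}}\Bigr|=\log\Bigl|1+\frac{\ip\alpha vJ}{\Pi_{-\alpha}}\Bigr|.
\end{equation}

\begin{lemma}\label{lem:zero}
If $v$ vanishes on a triple, or if $J(v)=0$, then $h(v)=0$.
\end{lemma}
\begin{proof}
In the first case we may assume that the triple is $\{C_{12},C_{34},C_{56}\}$. Then $-t$ is a permutation of $t$. So the multiset of coordinates of $v$ is symmetric about $0$, and $h(v)=0$.

Let $J(v)=0$. If no coordinate vanishes, then $\nabla h(v)=0$ by \eqref{eq:dh}, and $h(v)=0$ by homogeneity. Otherwise we may assume $v_{B_6}=0$. On this hyperplane, \eqref{eq:J} for $\gamma$ gives $J=\prod_{i\le5}v_{A_i}$. So $v$ vanishes on some triple $\{A_i,B_6,C_{i6}\}$.
\end{proof}

Let $\cC$ be the closed Weyl chamber $t_1\ge\dots\ge t_6$, $s\ge t_1+t_2+t_3$. Its simple roots are $\alpha_0$ and the $\alpha_{i,i+1}$. It contains the vectors
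\[
v^+=\tfrac12(5,-1,-1,-1,-1,-1;3)=v_\rC,\qquad v^-=(1,1,1,1,-2,-2;3),
\]
each of which is orthogonal to five simple roots. Both lie in $\Omega$, since $\rho(v^+)=2^{-12}$ and $\rho(v^-)=(\frac45)^{10}$. Also $J(v^+)=12$ and $J(v^-)=-24$.

Their $W$-orbits contain exactly one vector $v^\tau$ of each type $\tau$. The vector $v^\lambda$ is $4$ at $\lambda$, $-2$ on $N(\lambda)$, and $1$ elsewhere. The vector $v^{\mu\nu}$ is $-5$ at $\mu$ and $\nu$, and is $-2$, $1$ or $4$ at any other line according as it meets none, one or both of them. Thus $v^\tau$ is negative exactly on $N(\tau)$. We have $v^+=v^{A_1}$ and $v^-=v^{B_5B_6}$.

\begin{proposition}\label{prop:min}
Put $\|v\|=\sum|v_\lambda|$. If $v\in\Omega\cap\cC$ is a local minimum of $h/\|\cdot\|$ on $\cV\setminus\{0\}$, then $v$ is a positive multiple of $v^+$ or of $v^-$.
\end{proposition}
\begin{proof}
Put $c=-h(v)/\|v\|>0$, so that $h+c\|\cdot\|$ has a local minimum at $v$. By Lemma~\ref{lem:zero}, $J(v)\ne0$.

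\emph{Step 1: no coordinate vanishes.} Let $Z=\{\lambda:v_\lambda=0\}$. For $u\in\cV$,
\[
h(v+\epsilon u)-h(v)=\epsilon\log|\epsilon|\sum_{\lambda\in Z}u_\lambda+O(\epsilon),
\]
so $\sum_Zu_\lambda=0$. If $\lambda\in Z$, the choice $u=v^\lambda$ shows that $Z$ contains a line that meets $\lambda$. Then $Z$ contains a triple, contrary to Lemma~\ref{lem:zero}.

\emph{Step 2: a parity condition.} Let $n_\alpha$ be the number of negative factors of $\Pi_\alpha(v)$, and suppose that $\ip\alpha v\ge0$. The factors of $\Pi_\alpha$ are those of $\Pi_{-\alpha}$ increased by $\ip\alpha v$, so $n_{-\alpha}\ge n_\alpha$. The norm is linear near $v$, with derivative $2(n_{-\alpha}-n_\alpha)$ along $\alpha$. Hence
\[
\partial_\alpha h=-2c\,(n_{-\alpha}-n_\alpha),\qquad \partial_\alpha^2h\ge0.
\]
If $n_{-\alpha}>n_\alpha$, then $|\Pi_\alpha|<|\Pi_{-\alpha}|$, so by \eqref{eq:J} the signs of $J$ and $\Pi_{-\alpha}$ are opposite. If $n_{-\alpha}=n_\alpha$, then $\Pi_\alpha=\Pi_{-\alpha}$. In that case $\ip\alpha v=0$, and \eqref{eq:dh} gives $\partial_\alpha^2h=2J/\Pi_{-\alpha}$. Thus
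\begin{equation}\label{eq:parity}
\sgn J=\begin{cases}-(-1)^{n_{-\alpha}}&\text{if }n_{-\alpha}>n_\alpha,\\ \phantom-(-1)^{n_{-\alpha}}&\text{if }n_{-\alpha}=n_\alpha.\end{cases}
\end{equation}
It now suffices to show that the coordinates of $v$ have the same signs as those of $v^+$ or of $v^-$. Indeed, then $n_{-\alpha}=n_\alpha$, and hence $\ip\alpha v=0$, for the five simple roots orthogonal to that vector.

\emph{Step 3: the signs.} We write $\lambda$ for $v_\lambda$. In $\cC$, the $A_i$ and the $B_i$ decrease weakly with $i$, the $C_{ij}$ increase weakly with each index, and
\begin{equation}\label{eq:order}
A_4\ge C_{56},\quad A_5\ge C_{46},\quad A_6\ge C_{45},\quad C_{23}\ge B_1,\quad C_{13}\ge B_2,\quad C_{12}\ge B_3.
\end{equation}
The numbers $C_{14}\le C_{25}\le C_{36}$ have sum zero, so $C_{14}<0<C_{36}$. Hence $C_{12},C_{13},C_{14},B_2,\dots,B_6$ are negative, and $C_{36},C_{46},C_{56},A_1,\dots,A_5$ are positive.

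Suppose that $B_1>0$. Then $A_6$ and all $C_{ij}$ with $i,j\ge2$ are positive, and $C_{1j}=-A_j-B_1<0$. These are the signs of $v^+$.

Suppose that $B_1<0$. Then $n_{-\gamma}=6>n_\gamma$, so $J<0$ by \eqref{eq:parity}. Therefore, for every positive root $\alpha$, the pair $(n_{-\alpha},n_\alpha)$ either has equal odd entries, or has a first entry that is even and larger than the second. For $\alpha_0$ the pair is
\[
\bigl(3+[C_{45}<0],\ \ 2+[C_{23}<0]+[A_6<0]\bigr),
\]
where brackets denote indicators. Since $C_{23}\le C_{45}\le A_6$, the pair would be $(3,2)$ if $C_{23}>0$, and $(4,4)$ if $A_6<0$. So $C_{23}<0<A_6$.

Consider the graph on $\{1,\dots,6\}$ whose edges are the $ij$ with $C_{ij}<0$, and let $d_i$ be its degrees. It contains $12,13,14,23$, and $d_6\le2$. If $16$ were an edge, then $d_1=5$ and the pair of $\alpha_{16}$ would be $(5,d_6)$, which is excluded. So $d_6=0$. The pair of $\alpha_{i6}$ is then $(1+d_i,1)$, so each $d_i$ is zero or odd. This forces in turn $d_1=3$, $d_5=0$ and $d_3=3$. Hence $C_{34}<0$, and the edges are exactly the pairs in $\{1,2,3,4\}$. These are the signs of $v^-$.
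\end{proof}

Let $v\in\Omega\cap\cC$. On the component of $\Omega\cap\cC$ that contains $v$, the function $h/\|\cdot\|$ attains its minimum, because it is homogeneous of degree zero and vanishes on the relative boundary. By $W$-invariance this is a local minimum on $\cV\setminus\{0\}$. Since $J$ has no zero in $\Omega$, Proposition~\ref{prop:min} gives:
\begin{equation}\label{eq:comp}
\text{every $v\in\Omega\cap\cC$ is connected in $\Omega$ to $v^+$ if $J(v)>0$, and to $v^-$ if $J(v)<0$.}
\end{equation}
In $\cC$, by \eqref{eq:order}, the two largest coordinates are $A_1\ge A_2$ and the three smallest are $B_4\ge B_5\ge B_6$. So every component of $\Omega$ contains some $v^\tau$, and a vector that has type $\tau$ lies in the component of $v^\tau$.

Define $U_\tau=U_{v^\tau}$. By Lemma~\ref{lem:conv}(iii),
\begin{equation}\label{eq:nopole}
U_\tau\text{ has no pole along }z_\kappa=1\text{ if }\kappa\notin N(\tau).
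\end{equation}

\subsection*{The jump between adjacent types}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By symmetry we may take $\lambda=A_1$ and $\mu\nu=B_5B_6$. The fourteen lines are then
\begin{equation}\label{eq:S}
S=\{B_1,\dots,B_6,\ C_{12},\dots,C_{16},\ C_{23},C_{24},C_{34}\}.
\end{equation}
Put $\Xi=\prod_{\kappa\in S}\pi/\sin\pi z_\kappa$, and fix $z\in\cA$ with no integer coordinate.

Let $t=(8,2,2,2,-7,-7)$, and let $v(s)=(t;s)$ for $9\le s\le10$. The coordinates of $v(s)$ are negative on $S$ and positive elsewhere. We have
\[
\Pi_{\pm\gamma}=s^6-87s^4+1548s^2+3136\pm sJ,\qquad J=50(84-s^2).
\]
Put $s_0=\sqrt{84}$ and $u=v(s_0)$. Then $h(u)=0$ and $\nabla h(u)=0$. By \eqref{eq:dh}, $h(v(s))$ increases strictly up to $s_0$ and decreases strictly afterwards. So $v(9)$ and $v(10)$ lie in $\Omega$, and by inspection their types are $A_1$ and $B_5B_6$. Therefore
\begin{equation}\label{eq:lim}
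U_{B_5B_6}(z)-U_{A_1}(z)=\lim_{n\to\infty}\sum_{k=0}^{n-1}\omega(z+w,z+w+\gamma),\qquad w=nv(9)+k\gamma.
\end{equation}
We shall need the values
\[
\Pi_{-\gamma}(u)=112000,\qquad \partial_\gamma^2h(u)=-\frac3{20},\qquad \prod_\lambda|u_\lambda|=5600000^3.
\]

Write $w=nu+j\gamma$ with $j$ real. Then $h(w)\le-c\,j^2/n$ for some fixed $c>0$. By \eqref{eq:bound}, the terms with $|j|>n^{3/5}$ contribute $o(1)$.

For $|j|\le n^{3/5}$ put $\zeta=z+j\gamma$. Stirling's formula gives, uniformly in $j$,
\[
\G(z_\lambda+w_\lambda)\sim c_\lambda\,|nu_\lambda|^{nu_\lambda+\zeta_\lambda-1/2}\exp\Bigl(-nu_\lambda+\frac{\zeta_\lambda^2}{2nu_\lambda}\Bigr),
\]
where $c_\lambda=(2\pi)^{1/2}$ for $\lambda\notin S$, and $c_\lambda=(2\pi)^{-1/2}(-1)^{w_\lambda}\pi/\sin\pi z_\lambda$ for $\lambda\in S$. We multiply these $27$ formulas, using three facts:
\begin{itemize}
\item $\sum_Sw_\lambda=-98n-6k$ is even;
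\item $\sum u_\lambda=h(u)=0$ and $\sum\zeta_\lambda=18$;
\item $\sum(\zeta_\lambda-\frac23)\log|u_\lambda|=0$, because $(\zeta_\lambda-\frac23)_\lambda\in\cV\otimes\mathbb C$ and $\nabla h(u)=0$.
\end{itemize}
The result is
\[
K(z+w)\sim\Xi\cdot(2\pi)^{-1/2}\,n^{9/2}\,\sqrt{5600000}\;e^{-3j^2/(40n)}.
\]
By \eqref{eq:omega}, $\omega(z+w,z+w+\gamma)/K(z+w)\sim2s_0/(112000\,n^5)$. Hence
\[
\omega(z+w,z+w+\gamma)\sim\Xi\cdot\sqrt{\frac3{40\pi n}}\;e^{-3j^2/(40n)}.
\]
The factor after $\Xi$ is a normal density in $j$, and $j$ runs in steps of $1$. So the limit \eqref{eq:lim} equals $\Xi$.
\end{proof}

\subsection*{The residues}

For a function $U$ with at most a simple pole along $z_\kappa=1$, let $[U]_\kappa$ be the restriction of $U\sin(\pi z_\kappa)/\pi$ to that hyperplane. There, in each of the five triples through $\kappa$, the other two coordinates have sum $1$, so they give the same value of $\sin\pi z$. Let $\sigma_\kappa$ be the product of these five values. Let $L'_\kappa$ be the set of lines skew to $\kappa$.

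\begin{lemma}\label{lem:res}
Let $\kappa\in N(\tau)$. Then $[U_\tau]_\kappa\ne0$. Unless $\tau$ is a pair containing $\kappa$,
\[
[U_\tau]_\kappa=\mp\frac{\pi^{13}}{\sigma_\kappa\prod_{\iota\in N(\tau)\cap L'_\kappa}\sin\pi z_\iota},
\]
with the sign $-$ if $\tau$ is a line and $+$ if $\tau$ is a pair.
\end{lemma}
\begin{proof}
By symmetry there are three cases.

Let $\tau=A_1$ and $\kappa=C_{16}$. By \eqref{eq:jump} and \eqref{eq:nopole}, $[U_\tau]_\kappa=-[\Xi]_\kappa$. In \eqref{eq:S}, the lines $B_1,B_6,C_{23},C_{24},C_{34}$ lie one in each triple through $\kappa$. The other eight lines of $S\setminus\{\kappa\}$ form $N(\tau)\cap L'_\kappa$.

Let $\tau=B_5B_6$ and $\kappa=B_1$. Now $[U_\tau]_\kappa=[\Xi]_\kappa$. The lines $C_{12},\dots,C_{16}$ lie one in each triple through $\kappa$, and the other eight again form $N(\tau)\cap L'_\kappa$.

Let $\tau=B_5B_6$ and $\kappa=B_6$. Then $[U_\tau]_\kappa=[U_{A_1}]_\kappa+[\Xi]_\kappa$. The second term has poles along $z_{B_1}\in\mathbb Z$. By the first case the first term has none there, so the sum is not zero.
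\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
The statement about poles follows from \eqref{eq:nopole} and Lemma~\ref{lem:res}. The set $N(\tau)$ determines $\tau$: the line $\lambda$ is the only one that meets all of $N(\lambda)$, and $\mu,\nu$ are the only members of $N(\mu\nu)$ that meet no other member. So the $U_\tau$ are distinct. By Lemma~\ref{lem:conv}(ii), the $v^\tau$ lie in distinct components.

It remains to show that every $v\in\Omega\cap\cC$ has a type. If $J(v)>0$ and $v_{A_1}=v_{A_2}$, then the transposition $(12)$ fixes $v$. By \eqref{eq:comp}, $v$ would be connected to both $v^{A_1}$ and $v^{A_2}$, which is impossible. If $J(v)<0$ and $v_{B_4}=v_{B_5}$, the transposition $(45)$ gives the same contradiction. So $v$ has type $A_1$ or $B_5B_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $\kappa=B_6$, so that $z_\kappa=1-m$ and $\sigma_\kappa=\prod_{i\le5}\sin\pi y_i$. Since $\G(-m)\sin(\pi m)/\pi\to-1$ as $m\to0$, formulas \eqref{eq:omega} and \eqref{eq:y} give $[\omega(z,z+\gamma)]_\kappa=-\pi^{13}/(\Delta\sigma_\kappa)$. By \eqref{eq:U},
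\[
\Sigma_v=-\pi^{-13}\Delta\,\sigma_\kappa\,[U_\tau]_\kappa .
\]
Now (i) follows from \eqref{eq:nopole}, parts (ii) and (iii) from Lemma~\ref{lem:res}, and (iv) from (ii) and \eqref{eq:jump}.
\end{proof}

\appendix
\section{The summands}\label{app}

\subsection*{Proof of Lemma~\ref{lem:R}(iii)}
For $\varepsilon\in\{\pm1\}^5$ with $\prod\varepsilon_i=1$, the step $(r;\varphi)\mapsto(r+\frac12;\varphi+\frac\varepsilon2)$ is a root $\alpha$, and $\varepsilon=(1,1,1,1,1)$ gives $\gamma$. Put $k=\frac12(1+3r+\sum\varepsilon_i\varphi_i)$, $l_0=z_\varepsilon-1$, and $l_i=-r-\varepsilon_i\varphi_i$ for $1\le i\le5$. Then \eqref{eq:omega} gives
\begin{equation}\label{eq:step}
\frac{\omega(z,z+\alpha)}{K(z)}=\frac k{l_0l_1\cdots l_5},\qquad \frac{K(z+\alpha)}{K(z)}=\prod_{i=0}^5\frac{l_i+k}{l_i}.
\end{equation}
The two steps $\varepsilon=(1,1,1,1,1)$ and $\varepsilon=(-1,-1,-1,-1,1)$ lead to $z'=(r+1;\varphi+\ee_5)$. With products over $i\le4$, they give
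\[
\frac{\omega(z,z')}{K(z)}=\frac{q(r+q+X)\prod(r-\varphi_i)-r(r+q-X)\prod(q+X-\varphi_i)}{(r-q-X)\,q(1-2q)\prod(r^2-\varphi_i^2)}.
\]
The numerator expands to $(r-q-X)\Lambda$. Reflection in the ten coordinates of $N(A_1)$ now gives (iii).

\subsection*{Proof of \eqref{eq:lines}}
We show that each series telescopes. Here $n$ is a complex variable, and we use the multiplication formula for $\G$.

For Gourevich's series, $R(n+1;\frac12\ee_5)=R(n+1;-\frac12\ee_5)$. At $(n;-\frac12\ee_5)$ we have $\Lambda=n(2n+1)P_\rG/256$, so
\[
R(n;-\tfrac12\ee_5)-R(n+1;-\tfrac12\ee_5)=T(n;-\tfrac12\ee_5)=\tfrac{\pi^3}8w_\rG P_\rG .
\]

For Cullen's series, in the same way,
\begin{align*}
R(2n;0)-R(2n+2;0)&=T(2n;0)+T(2n+1;-\ee_5)\\
&=\tfrac{\pi^4}{2048}w_\rC\bigl[256nP_\rG+21(4n+1)(2n+1)^3\bigr]=\tfrac{\pi^4}{2048}w_\rC P_\rC .
\end{align*}

For Zhao's series, let $z=(\frac{3n}2;\frac n2,\frac n2,\frac n2,\frac n2,-\frac n2)$, so that $z+v_\rZ$ is the same point with $n+1$ in place of $n$. By \eqref{eq:step},
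\[
R(z)+R(z+\gamma)=-\tfrac{\pi^4}{768}w_\rZ\cdot512n^4(6n+1).
\]
Next change the signs of $\varphi_4$ and $\varphi_5$ in $z+\gamma$, and apply Lemma~\ref{lem:R}(iii). At this point $\Lambda=(2n+1)^3(64n^2+25n+3)/32$, so
\[
R(z+\gamma)-R(z+v_\rZ)=-\tfrac{\pi^4}{768}w_\rZ\cdot3(2n+1)^2(4n+1)(64n^2+25n+3).
\]
Subtracting gives $R(z)+R(z+v_\rZ)=\frac{\pi^4}{768}w_\rZ P_\rZ$.

In all three cases the remainder tends to zero, because $v_\rC$ and $v_\rZ$ have type $A_1$.

\end{document}
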